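\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\,,\,#2\right\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Orbit}{\operatorname{Orbit}}
\def\H{\mathcal{H}}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}

\begin{document}

\title[Atoms and almost invariant filtrations]{Atoms of representations of Cuntz algebras with an almost invariant filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay, Haussermann and Jorgensen proved that a representation of $\O_N$ with a finite dimensional, cyclic, $S_i^*$-invariant subspace has no non-periodic atoms, and that this subspace contains the cyclic atoms. We replace the subspace by an increasing sequence of finite dimensional spaces $M_k$ which the operators $S_i^*$ lower by one step, up to an error. Errors of order $1/k$ turn out to be critical. When the error is weighted by the level it reaches, the exact threshold is $1/2$: below it there are no non-periodic atoms, and at it any prescribed word can be an atom. Below a smaller constant the cyclic atoms span a finite dimensional space. In the opposite direction, every representation on a separable Hilbert space admits such a sequence with errors $O(1/k)$.
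\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation of the Cuntz algebra $\O_N$, $N\geq2$, is a system of isometries $S_0,\dots,S_{N-1}$ whose ranges decompose a Hilbert space $\H$ orthogonally \cite{Cu77}. Such systems appear in wavelet theory, in quantum spin chains and in the representation theory of the Thompson groups. Iterating the decomposition produces a projection valued measure $P$ on the infinite words over $N$ letters. Although the representations of $\O_N$ cannot be classified as a whole, those for which $P$ is purely atomic can \cite{DHJ15}. So it is useful to know which atoms a given representation may have.

The basic result on this question is \cite[Theorem 3.2]{DHJ15}. If $\H$ contains a finite dimensional cyclic subspace $M$ which is invariant for the adjoints $S_i^*$, then all the atoms are periodic and the cyclic ones lie in $M$. Under the same hypothesis the commutant is finite dimensional \cite{BJKW00,DKS01}. Brothier and Wijesena obtained a detailed description of the atomic part in terms of finite dimensional Pythagorean modules \cite{BW26}, and the finite dimensional theory now extends to higher-rank graph algebras \cite{BSW26}. Infinite dimensional invariant subspaces are studied in \cite{Jor03,BW23}, but no restriction on the atoms can hold for them in general, since $\H$ itself is one. To our knowledge it has not been determined how far the hypothesis of \cite[Theorem 3.2]{DHJ15} can be relaxed.

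We approach this through filtrations. A space $M$ as above generates finite dimensional spaces $M=M_0\subset M_1\subset\cdots$, with dense union, such that $S_i^*M_k\subset M_{k-1}$. We allow this inclusion to fail. We write $\theta_k$ for the norm of the part that misses $M_{k-1}$, and $\rho_k$ for the same norm when the component at level $j$ is multiplied by $j$. The relevant quantities are $\theta=\limsup k\theta_k$ and $\rho=\limsup\rho_k$. They satisfy $\theta\leq\rho$, and both vanish in the situation of \cite{DHJ15}.

Section 2 contains the definitions. In section 3 we prove the main result, Theorem \ref{thmain}: there are no non-periodic atoms if $\rho<1/2$, or if $\theta<1/(4\sqrt2)$; and if $\theta<1/20$, then the cyclic atoms span a finite dimensional space and each of them is within $\sum_{j>k}\theta_j$ of $M_k$. Zero errors give back \cite[Theorem 3.2]{DHJ15}. In section 4 we show that the constant $1/2$ is exact, including the strict inequality: any infinite word is an atom of some representation with $\rho=1/2$ (Theorem \ref{thsharp}). In section 5 we show that the order $1/k$ is optimal in a much stronger sense. Every representation on a separable space has a filtration with $\rho\leq2500$ (Theorem \ref{thuniv}). Thus $\theta_k=o(1/k)$ is enough for Theorem \ref{thmain}, while $\theta_k=O(1/k)$ is no restriction at all. Section 6 treats compositions with endomorphisms of $\O_N$, and wavelet filters which are not polynomials. Apart from $1/2$, we do not claim that any of the constants is best possible; see Remark \ref{remopen}.

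The absence of non-periodic atoms comes from a recurrence statement, which we prove by combining a Lyapunov function, in the manner of Lamperti's work on Markov chains \cite{La60}, with a weighted inequality of Hardy type. The construction in section 5 uses the ideas behind Voiculescu's absorption theorem \cite{Vo76} and Berg's technique of slow rotation \cite{Be75}. An error of order $1/k$ at dimension exponential in $k$ also appears in Voiculescu's work on quasicentral approximate units \cite{Vo90}.

{\bf Notation.} An operator on $\H$, or a map from $\H$ to $\H^N$, is applied coordinatewise on direct sums of copies of $\H$ without a change of symbol. This does not affect its norm. The identity is $I$, finite words are denoted by $w$, and infinite ones by $\omega$. Results of \cite{DHJ15} are numbered as in the arXiv version.

\section{Representations of $\O_N$ and their filtrations}

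We first collect what is needed about atoms, and then introduce the quantities which measure the failure of invariance.

\begin{definition}
Let $\bz_N=\{0,\dots,N-1\}$. A representation of $\O_N$ on $\H$ is a family $(S_i)_{i\in\bz_N}$ with $S_i^*S_j=\delta_{ij}I$ and $\sum_iS_iS_i^*=I$. Equivalently, the operator
$$A:\H\rightarrow\H^N,\qquad Av=(S_i^*v)_{i\in\bz_N},$$
is unitary. We put $\alpha(X)=A^*XA=\sum_iS_iXS_i^*$; this is a unital $*$-endomorphism of $B(\H)$. For $w=w_1\dots w_n$ we write $|w|=n$ and $S_w=S_{w_1}\cdots S_{w_n}$.

Let $\K=\bz_N^{\mathbb N}$, let $\sigma$ be the shift on $\K$, and let $\omega|n$ be the prefix of length $n$ of $\omega$. The word $\omega$ is {\it periodic} if $\sigma^n\omega=\sigma^{n'}\omega$ for some $n\neq n'$. It is {\it cyclic} if it is the infinite repetition $\underline w$ of a finite word $w$. We set $\Orbit(\omega)=\bigcup_{k,l\geq0}\sigma^{-k}\sigma^l\omega$.

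The projection valued measure $P$ on $\K$ gives the cylinder of $w$ the value $S_wS_w^*$. Thus $P(\omega):=P(\{\omega\})$ is the strong limit of $S_{\omega|n}S_{\omega|n}^*$. When $P(\omega)\neq0$, we call both $\omega$ and $P(\omega)\H$ an {\it atom}.
\end{definition}

\begin{proposition}\label{prfacts}{\rm\cite[Lemma 3.3, Corollary 2.8, Proposition 4.5]{DHJ15}}
\begin{enumerate}
\item[(i)] $S_{\omega_1}^*$ maps $P(\omega)\H$ unitarily onto $P(\sigma\omega)\H$, and the other $S_i^*$ vanish on $P(\omega)\H$. In particular $S_w$ is unitary on $P(\underline w)\H$.
\item[(ii)] $P(\Orbit(\omega))$ commutes with the representation.
\item[(iii)] Let $w$ be the shortest period of $\underline w$. Then restriction to $P(\underline w)\H$ is a linear isomorphism from the commutant of the subrepresentation on $P(\Orbit(\underline w))\H$ onto the commutant of the unitary $S_w$ on $P(\underline w)\H$.
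\end{enumerate}
\end{proposition}

\begin{definition}\label{deffilt}
A {\it filtration} is an increasing sequence $(M_k)_{k\geq0}$ of finite dimensional subspaces with dense union in $\H$. Let $F_k$ be the projection onto $M_k$, let $Q_k=F_k-F_{k-1}$ for $k\geq 1$, and let $L=\sum_{k\geq1}kQ_k$ be the {\it level operator}. For $k\geq1$ define
$$E_k=(I-F_{k-1})AF_k,\qquad\theta_k=\|E_k\|,\qquad\rho_k=\|LE_k\|\in[0,\infty],$$
and put
$$\theta=\limsup_{k\to\infty}k\theta_k,\qquad\rho=\limsup_{k\to\infty}\rho_k.$$
\end{definition}

\begin{remark}\label{rembasic}
Since $L\geq k$ on the range of $E_k$, we have $\theta\leq\rho$. Since the spaces increase,
\begin{equation}\label{eqnest}
\|(I-F_{j-1})E_k\|=\|(I-F_{j-1})AF_k\|\leq\theta_j,\quad(j\geq k).
\end{equation}
If $A=A_0+(L+I)^{-1}B$ with $A_0M_k\subset M_{k-1}^N$ for all $k\geq1$, then $\rho\leq\|B\|$. So $\rho$ measures the strength of a perturbation that decays like the inverse of the level.

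If $M$ is finite dimensional, cyclic and $S_i^*$-invariant, then the ranges of the projections $\alpha^k(P_M)$ form a filtration with $M_0=M$ and $E_k=0$ for all $k$, by \cite[Proposition 3.1]{DHJ15}.
\end{remark}

\section{Almost $S_i^*$-invariant spaces}

A non-periodic atom gives an orthonormal sequence $S_{\omega|n}^*v$, and such a sequence must leave every finite dimensional space. The operators $S_i^*$ push it down by one level at each step, and only the errors $E_k$ can lift it. The next theorem tells when the descent prevails.

\begin{theorem}\label{thmain}
Let $(S_i)_{i\in\bz_N}$ be a representation of $\O_N$ on $\H$ and let $(M_k)$ be a filtration.
\begin{enumerate}
\item[(i)] Suppose $\rho<1/2$, or $\theta<1/(4\sqrt2)$. Then $P(\omega)=0$ for all non-periodic $\omega$. For every cyclic word $\underline w$, the unitary $S_w$ on $P(\underline w)\H$ has finite spectral multiplicity and no absolutely continuous part.
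\item[(ii)] Suppose $\theta<1/20$. Then, in addition, the cyclic atoms span a finite dimensional space, and for every cyclic $\omega$,
\begin{equation}\label{eqclose}
\|(I-F_k)P(\omega)\|\leq\sum_{j>k}\theta_j,\quad(k\geq0).
\end{equation}
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. The first says that every vector returns to one fixed space $M_K$.

\begin{lemma}\label{lemrec}
Let $1/2<t\leq1$ and assume that
$$\limsup_{k\to\infty}k^{1-t}\|L^tE_k\|<\tfrac12\sqrt{2t-1}.$$
Then there is a $K$ such that, for all $v\neq0$,
\begin{equation}\label{eqrec}
\sum_{w\text{ finite word}}\|F_KS_w^*v\|^2=\infty.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=(2t-1)^{-1/2}$. Choose $r$ with $2r\lambda<1$, and $K\geq 1$, so that $\|L^tE_k\|\leq rk^{t-1}$ for $k>K$. By increasing $K$ and taking $a_0\in(1,2t)$ close to $1$, we can arrange that
$$\kappa_1:=r\lambda\Big(1+\frac1K\Big),\qquad\kappa_2:=\frac{r}{\lambda(2t-a_0)}$$
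satisfy $\kappa_1+\kappa_2<1$. Indeed, both tend to $r\lambda$.

Let $\|v\|=1$ and $v_n=(S_w^*v)_{|w|=n}$. These are unit vectors, with $v_{n+1}=Av_n$. Write
$$m_k(n)=\|F_kv_n\|^2,\qquad q_k(n)=\|Q_kv_n\|^2.$$
Assume, contrary to \eqref{eqrec}, that $C:=\sum_nm_K(n)$ is finite.

Fix $k>K$ and let $x=(I-F_{k-1})v_{n+1}$. Then $x-E_kv_n=(I-F_{k-1})A(I-F_k)v_n$, and so
$$1-m_k(n)\geq\|x-E_kv_n\|^2\geq1-m_{k-1}(n+1)-2|\ip{x}{E_kv_n}|.$$
Also $|\ip x{E_kv_n}|\leq\|L^{-t}x\|\cdot rk^{t-1}m_k(n)^{1/2}$. With the inequality between the arithmetic and geometric means we obtain
\begin{equation}\label{eqflux}
m_k(n)-m_{k-1}(n+1)\leq\frac{r\lambda}{k}\,m_k(n)+\frac r\lambda\,k^{2t-1}\sum_{j\geq k}j^{-2t}q_j(n+1).
\end{equation}

Take $a\in(1,a_0]$ and define
$$D(n)=\sum_{k>K}k^{-a}q_k(n),\qquad\Phi(n)=\sum_{k>K}k^{-a}m_{k-1}(n).$$
We multiply \eqref{eqflux} by $k^{-a}$ and sum over $k>K$. The left side becomes $D(n)+\Phi(n)-\Phi(n+1)$. On the right side we change the order of summation. For $j>K$ we have
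$$\sum_{k\geq j}k^{-a-1}\leq\Big(1+\frac1K\Big)j^{-a},\qquad j^{-2t}\sum_{k=1}^{j}k^{2t-1-a}\leq\frac{j^{-a}}{2t-a},$$
where the second bound uses $-1<2t-1-a<0$. The coefficient of $m_K(n)$ is $r\lambda\sum_{k>K}k^{-a-1}\leq1$. Therefore
$$D(n)+\Phi(n)-\Phi(n+1)\leq m_K(n)+\kappa_1D(n)+\kappa_2D(n+1).$$
Summing over $0\leq n<T$ gives
\begin{equation}\label{eqsum}
(1-\kappa_1-\kappa_2)\sum_{n<T}D(n)+\Phi(0)\leq C+\Phi(T)+\kappa_2D(T).
\end{equation}

The right side of \eqref{eqsum} is bounded in $T$, because $a>1$. Hence $D(n)\to0$. As $m_K(n)\to0$ too, we get $m_k(n)\to0$ for each $k$, and then $\Phi(n)\to0$ by dominated convergence. Letting $T\to\infty$ in \eqref{eqsum}, we find
$$\sum_{k>K}k^{-a}\|F_{k-1}v\|^2=\Phi(0)\leq C.$$
Here $C$ does not depend on $a$. But $\|F_{k-1}v\|\to1$, so the left side tends to infinity as $a\downarrow1$. This contradiction proves the lemma.
\end{proof}

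The second lemma extends the uniqueness part of the commutant lifting theorem in \cite{BJKW00}, which is the case of zero errors.

\begin{lemma}\label{lemcomm}
If $\theta<1/20$, then there is a $K$ such that $X\mapsto F_KXF_K$ is injective on the commutant of the representation.
\end{lemma}

\begin{proof}
Choose $c<1/20$ and $K\geq1$ with $\theta_k\leq c/k$ for $k>K$. Let $X$ be in the commutant, with $F_KXF_K=0$. The sequence $b_k=\|F_kXF_k\|$ is nondecreasing and bounded, so $B=\sup_{k\geq1}b_k/\sqrt k$ is finite.

Fix $k>K$ and let $Z_j=F_{2^jk-1}AF_k$ for $j\geq0$. These are contractions which converge in norm to $AF_k$. Since $X=A^*XA$, we have $Z_j^*XZ_j\to F_kXF_k$. Moreover $\|Z_0^*XZ_0\|\leq b_{k-1}$. By \eqref{eqnest}, $\|Z_{j+1}-Z_j\|\leq c/(2^jk)$, and so
$$\|Z_{j+1}^*XZ_{j+1}-Z_j^*XZ_j\|\leq\frac{2c}{2^jk}\,b_{2^{j+1}k}\leq\frac{2\sqrt2\,cB}{2^{j/2}\sqrt k}.$$
Adding these estimates,
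$$b_k-b_{k-1}\leq(4+4\sqrt2)\frac{cB}{\sqrt k}\leq\frac{10cB}{\sqrt k},\quad(k>K).$$
Since $b_K=0$, it follows that $b_k\leq20cB\sqrt k$ for all $k$. Thus $B\leq20cB$, which forces $B=0$ and $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
(i) If $\rho<1/2$, Lemma \ref{lemrec} applies with $t=1$. Suppose instead that $\theta_j\leq c/j$ for large $j$, where $c<1/(4\sqrt2)$. For large $k$ and a unit vector $v$, the numbers $\tau_j=\|(I-F_{j-1})E_kv\|^2$, $j\geq k$, are at most $c^2/j^2$, by \eqref{eqnest}. Summation by parts gives
$$\|L^{3/4}E_kv\|^2=k^{3/2}\tau_k+\sum_{j>k}\big(j^{3/2}-(j-1)^{3/2}\big)\tau_j\leq4c^2k^{-1/2}.$$
So $k^{1/4}\|L^{3/4}E_k\|\leq2c<1/(2\sqrt2)$, and Lemma \ref{lemrec} applies with $t=3/4$. In both cases we have \eqref{eqrec}.

Let $\omega$ be non-periodic, and suppose $v\in P(\omega)\H$ is a unit vector. By Proposition \ref{prfacts}(i), the only non-zero vectors $S_w^*v$ are the $S_{\omega|n}^*v$. They are unit vectors in distinct atoms, hence orthonormal. By Bessel's inequality the sum in \eqref{eqrec} is at most $\dim M_K$, which is impossible.

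Now let $\omega=\underline w$, and let $U$ be the restriction of $S_w$ to $P(\omega)\H$. Consider the finite family of vectors $g=P(\omega)S_{w|j}f$, where $0\leq j<|w|$ and $f$ runs through an orthonormal basis of $M_K$. For $0\neq v\in P(\omega)\H$, \eqref{eqrec} reads
$$\sum_g\sum_{n\geq0}|\ip{v}{U^ng}|^2=\infty.$$
So the vectors $U^ng$ span a dense subspace of $P(\omega)\H$, and $U$ has finite multiplicity. If $U$ had an absolutely continuous part, there would be a $v\neq0$ whose spectral measure has a bounded density. For this $v$, the numbers $\ip v{U^ng}$ are Fourier coefficients of an $L^2$ function, and the sum would be finite.

(ii) By Lemma \ref{lemcomm} the commutant is finite dimensional. By Proposition \ref{prfacts}(ii), only finitely many orbits carry atoms, and each orbit contains finitely many cyclic words. A unitary on an infinite dimensional space has an infinite dimensional commutant. So, by Proposition \ref{prfacts}(iii), each cyclic atom is finite dimensional.

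Finally, for all $x\in\H$, $i\in\bz_N$ and $j\geq1$,
$$\|(I-F_{j-1})S_i^*x\|\leq\|(I-F_j)x\|+\theta_j\|x\|.$$
Let $v\in P(\omega)\H$ be a unit vector, where $\omega=\underline w$. We apply this inequality $n|w|$ times, starting with $x=U^nv$, and obtain
$$\|(I-F_k)v\|\leq\|(I-F_{k+n|w|})P(\omega)\|+\sum_{j>k}\theta_j.$$
The first term on the right tends to $0$ as $n\to\infty$, because $P(\omega)$ has finite rank. This proves \eqref{eqclose}.
\end{proof}

\begin{remark}
For the filtration generated by an invariant space $M$ as in Remark \ref{rembasic}, \eqref{eqclose} with $k=0$ says that $P(\omega)\H\subset M$. So Theorem \ref{thmain} contains both assertions of \cite[Theorem 3.2]{DHJ15}.
\end{remark}

\section{Atoms at the threshold}

We now show that all the restrictions on non-periodic atoms, and the finite dimensionality of the cyclic ones, are lost at $\rho=1/2$. The example is a perturbation of the simplest permutative representation. It contains a vector whose components keep descending, while small rotations move their mass back to higher levels.

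\begin{theorem}\label{thsharp}
For every $\omega\in\K$ there is a representation of $\O_N$, with a filtration satisfying $\rho=1/2$, such that $\omega$ is an atom. If $\omega=\underline w$ is cyclic, then the unitary $S_w$ on this atom contains a bilateral shift; in particular the atom is infinite dimensional.
\end{theorem}

\begin{proof}
Let $\H$ have an orthonormal basis $(\delta_\xi)$ indexed by the infinite words $\xi$ ending in $\underline0$, and put $S_i^0\delta_\xi=\delta_{i\xi}$. The {\it level} of $\xi$ is the position of its last non-zero letter, and $\underline0$ has level $0$. Let $M_k$ be spanned by the basis vectors of level at most $k$. The column operator $A^0$ of this representation lowers each positive level by one, so $(I-F_{k-1})A^0=A^0(I-F_k)$ for $k\geq1$.

We will take $S_i=u^*S_i^0$ for a suitable unitary $u$. Then $A=A^0u$ and $E_k=A^0(I-F_k)uF_k$, so that
\begin{equation}\label{eqcorner}
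\rho_k\leq\|L(I-F_k)uF_k\|.
\end{equation}

{\it Step 1: the basis vectors.} If $m\geq1$ has $d$ binary digits, let $\tau_m$ be the word made of these digits followed by $10^d1$. Its length $\ell_m=2d+2$ is nondecreasing in $m$, and $\ell_m=O(\log m)$. For $n\geq0$ and $y\geq1$ with $y\geq\ell_{n+y}$, put
$$e_{n,y}=\delta_\xi,\qquad\xi=\omega_{n+1}\dots\omega_{n+y-\ell_{n+y}}\,\tau_{n+y}\,\underline0.$$
The word $\xi$ has level $y$, and one recovers $n+y$ by reading $\xi$ backwards from its last non-zero letter. Hence the vectors $e_{n,y}$ are orthonormal. Also
\begin{equation}\label{eqshift}
(S^0_{\omega_{n+1}})^*e_{n,y}=e_{n+1,y-1},\quad(y>\ell_{n+y}).
\end{equation}

Let $y_n$ be the largest $y$ with $y\leq\ell_{n+y}$. Then $4\leq y_n\leq y_{n+1}$. Moreover $y_n=\ell_{n+y_n}$, because $\ell_{n+y_n}\leq\ell_{n+y_n+1}\leq y_n$. So $e_{n,y}$ is defined for all $y\geq y_n$. Let $\H_n$ be the closed span of these vectors. The spaces $\H_n$ are mutually orthogonal, and they reduce $L$ and every $F_k$.

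{\it Step 2: the orbit.} Let $h(y)=\sqrt y\,(\log y)^2$, and define the angles
$$a_n(y)=\begin{cases}\pi/2,&y\leq\ell_{n+y},\\[2pt]2\arctan\big(h(\ell_{n+y})/h(y)\big),&y>\ell_{n+y}.\end{cases}$$
For fixed $n$ we have $a_n(y)^2=O\big((\log\log y)^4/(y(\log y)^3)\big)$, so $\sum_ya_n(y)^2<\infty$.

Fix $n$. For $y>y_n$ abbreviate $a_y=a_n(y)$ and $b_y=a_{n+1}(y-1)$. With $\ell=\ell_{n+y}\leq y-1$, we have
\begin{equation}\label{eqangles}
\tan\frac{a_y}2=\frac{h(\ell)}{h(y)},\qquad\tan\frac{b_y}2=\frac{h(\ell)}{h(y-1)}.
\end{equation}
Thus $0<a_y<b_y\leq\pi/2$. Note that $b_{y_n+1}=\pi/2$.

Put $p_{y_n}=e_{n,y_n}$ and, for $y>y_n$,
$$p_y=\cos a_y\,p_{y-1}+\sin a_y\,e_{n,y},\qquad q_y=-\sin a_y\,p_{y-1}+\cos a_y\,e_{n,y}.$$
Then $\{p_k\}\cup\{q_y:y_n<y\leq k\}$ is an orthonormal basis of $F_k\H_n$, for $k\geq y_n$. Since $\sum a_y^2<\infty$, the vectors $p_k$ converge to the unit vector
$$\varphi_n=\sum_{y\geq y_n}\Big(\sin a_n(y)\prod_{j>y}\cos a_n(j)\Big)e_{n,y},$$
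and $\{\varphi_n\}\cup\{q_y:y>y_n\}$ is an orthonormal basis of $\H_n$.

Define $p_y'$, $q_y'$ and $\varphi_n'=\lim p_y'$ in the same way, using the angles $b_y$. The coefficient of $e_{n,y_n}$ in $\varphi_n'$ vanishes, since $\cos b_{y_n+1}=0$. By \eqref{eqshift},
$$(S^0_{\omega_{n+1}})^*\varphi_n'=\sum_{y\geq y_n}\Big(\sin a_{n+1}(y)\prod_{j>y}\cos a_{n+1}(j)\Big)e_{n+1,y}=\varphi_{n+1}.$$
In the last equality, the terms with $y<y_{n+1}$ vanish because $a_{n+1}(y_{n+1})=\pi/2$.

We define the unitary $u$ on each $\H_n$ by
$$u\varphi_n=\varphi_n',\qquad uq_y=q_y',$$
and we let $u$ be the identity on $(\bigoplus_n\H_n)^\perp$. Then $S_{\omega|n}^*\varphi_0=\varphi_n$ is a unit vector for all $n$, so $\varphi_0\in P(\omega)\H$. The vectors $\varphi_n$ are orthonormal. This gives the assertion about cyclic words. It also shows that \eqref{eqrec} fails for $v=\varphi_0$ and every $K$, so $\rho\geq1/2$ by Lemma \ref{lemrec}.

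{\it Step 3: the matrix of $u$.} It remains to estimate \eqref{eqcorner} on each $\H_n$, uniformly in $n$. If $k<y_n$, then $F_k\H_n=0$. Let $k\geq y_n$. The vectors $uq_y$ with $y\leq k$ lie in $M_k$, so the norm in question equals $\|L(I-F_k)up_k\|$. For $y\geq k$ put
$$s_y=\ip{p_k}{p_y}=\prod_{k<j\leq y}\cos a_j,\qquad\varepsilon_y=1-\ip{up_y}{p_y'}.$$
All these numbers are real, and $0\leq\varepsilon_y\to0$.

Let $y>k$ and $\beta_y=b_y-a_y$. The vector $p_k-s_yp_y$ is a combination of the $q_j$ with $j\leq y$. Hence
$$\ip{up_k}{p_y'}=s_y(1-\varepsilon_y),\qquad\ip{up_k}{q_y'}=\ip{p_k}{q_y}=-s_{y-1}\sin a_y.$$
As $e_{n,y}=\sin b_y\,p_y'+\cos b_y\,q_y'$, this yields
\begin{equation}\label{eqentry}
\ip{up_k}{e_{n,y}}=s_{y-1}\big(\sin\beta_y-\varepsilon_y\cos a_y\sin b_y\big).
\end{equation}
From $p_{y-1}=\cos a_y\,p_y-\sin a_y\,q_y$, and the corresponding formula for $p'_{y-1}$, we also get
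\begin{equation}\label{eqeps}
\varepsilon_{y-1}=1-\cos\beta_y+\varepsilon_y\cos a_y\cos b_y.
\end{equation}

{\it Step 4: the estimate.} Let $\eta_y=\log\big(h(y)/h(y-1)\big)$ and $c_k=\sup_{y>k}y\eta_ye^{\eta_y}$. These do not depend on $n$, and $c_k\to1/2$. Take $k$ so large that $e^{\eta_y}\leq2$ for $y>k$. The function $x\mapsto2\arctan e^x$ has derivative $\sin(2\arctan e^x)=1/\cosh x$, and $1/\cosh(x+s)\leq e^s/\cosh x$ for $s\geq0$. So \eqref{eqangles} implies
$$\beta_y\leq\eta_ye^{\eta_y}\sin a_y\leq\frac{c_k}y\sin a_y,\qquad\sin b_y\leq2\sin a_y,\quad(y>k).$$
We iterate \eqref{eqeps}, using $\cos b_j\leq\cos a_j$ and $\varepsilon_j\to0$. For $y>k$ this gives
$$\varepsilon_y\leq\sum_{j>y}\frac{\beta_j^2}2\prod_{y<i<j}\cos^2a_i\leq\frac{c_k^2}{2y^2}\sum_{j>y}\sin^2a_j\prod_{y<i<j}\cos^2a_i\leq\frac{c_k^2}{2y^2},$$
since the last sum telescopes. Now \eqref{eqentry} shows that
$$y\,|\ip{up_k}{e_{n,y}}|\leq\Big(c_k+\frac{c_k^2}k\Big)s_{y-1}\sin a_y.$$
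Finally, $\sum_{y>k}s_{y-1}^2\sin^2a_y=\sum_{y>k}(s_{y-1}^2-s_y^2)\leq1$. Therefore $\rho_k\leq c_k+c_k^2/k$, and $\rho\leq1/2$.
\end{proof}

\section{Filtrations of arbitrary representations}

Theorem \ref{thsharp} leaves open the possibility that some weaker conclusion holds whenever $\rho$ is finite. In fact finiteness of $\rho$ can always be achieved, whatever the atoms or the type of the representation.

\begin{theorem}\label{thuniv}
Every representation of $\O_N$ on a non-zero separable Hilbert space has a filtration with $\dim M_k=N^k$ and $\theta\leq\rho\leq2500$.
\end{theorem}

\begin{proof}
Choose a unit vector $g$, and a unitary $u$ with $uS_0g=g$ which is the identity on $\{g,S_0g\}^\perp$. The isometries $T_i=uS_i$ form a representation with $T_0g=g$. Let $\tilde A$ and $\tilde\alpha$ be its column operator and its endomorphism. Then $A-\tilde A=\tilde A(u-I)$ has rank at most $2$.

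The spaces $V_k=\Span\{T_wg:|w|=k\}$ increase, and $\dim V_k=N^k$. Their projections $\Lambda_k$ satisfy $\tilde\alpha(\Lambda_k)=\Lambda_{k+1}$. So $\tilde AV_k\subset V_{k-1}^N$ for $k\geq1$, and all the $V_k$ are $T_i^*$-invariant. Their union need not be dense. The following lemma lets us rotate further vectors into it.

\begin{lemma}\label{lemswap}
Let $r\geq6$, and let $G\supset V_{2r}$ be a subspace with $\dim G\leq N^{2r+1}$. Then there is a unitary $R$ such that
$$R=I\text{ on }V_r,\qquad R^*G\subset V_{6r},\qquad\rank(R-I)\leq2N^{6r},\qquad\|R^*\tilde AR-\tilde A\|\leq\frac{\pi^2}r.$$
\end{lemma}

\begin{proof}
Let
$$G'=\Span\{T_w^*G:|w|\leq r\}\ominus V_r,\qquad Z=\Span\{T_w^*T_{w'}G':|w|,|w'|\leq r\}.$$
There are fewer than $N^{r+1}$ words of length at most $r$. Each $T_w^*T_{w'}$ above equals $0$, $T_{w''}$ or $T_{w''}^*$ for such a word $w''$. Hence $\dim G'\leq N^{3r+2}$ and $\dim Z\leq N^{4r+4}$. The space $V_{5r}\ominus V_{5r-1}$ has dimension at least $N^{5r-1}\geq\dim Z+\dim G'$. So there is a partial isometry $J$, with initial space $G'$, whose range lies in $V_{5r}\ominus V_{5r-1}$ and is orthogonal to $Z$.

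Put $\psi_j=\sqrt{2/r}\,\sin(\pi j/r)$ for $0\leq j\leq r$. Then $\psi_0=\psi_r=0$, $\sum_j\psi_j^2=1$, and
$$\sum_{j=1}^r(\psi_j-\psi_{j-1})^2=4\sin^2\frac{\pi}{2r}\leq\frac{\pi^2}{r^2}.$$
Define
$$Y=\sum_{j=1}^{r-1}\psi_j\,\tilde\alpha^j(J),\qquad R=\exp\Big(\frac\pi2(Y-Y^*)\Big).$$
The range of $\tilde\alpha^j(J)$ lies in $V_{5r+j}\ominus V_{5r+j-1}$, so these ranges are mutually orthogonal. Consequently $\ran Y\subset V_{6r}$, which gives the bound on the rank, and
$$\|\tilde\alpha(Y)-Y\|=\Big\|\sum_{j=1}^r(\psi_{j-1}-\psi_j)\tilde\alpha^j(J)\Big\|\leq\frac\pi r.$$
Since $\tilde\alpha$ is a unital $*$-endomorphism, $\|R^*\tilde AR-\tilde A\|=\|\tilde\alpha(R)-R\|\leq\pi^2/r$.

The operator $J$ vanishes on the $T_i^*$-invariant space $V_r$, so $YV_r=0$. For $x\in G$ and $|w|\leq r$, the vector $T_w^*x$ lies in $G'\oplus V_r$, which is orthogonal to $\ran J$. So $Y^*G=0$. These two facts show that $R=I$ on $V_r$. Also $Y^2=0$, because $\ran J\perp Z$ means that $JT_{w'}^*T_wJ=0$ for $|w|,|w'|\leq r$.

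Let $\Theta=Y^*Y=\sum_j\psi_j^2\tilde\alpha^j(J^*J)$. For $x\in G$ and $j\leq r$,
$$\tilde\alpha^j(J^*J)x=\tilde\alpha^j(I-\Lambda_r)x=x-\Lambda_{r+j}x.$$
Thus $(I-\Theta)G\subset V_{2r}$. In particular $\Theta$ preserves both $G$ and $V_{2r}$. For $x\in G$ we have $(Y-Y^*)x=Yx$ and $(Y-Y^*)^2x=-\Theta x$. Expanding the exponential, we get
$$R^*x\in\cos\Big(\frac\pi2\sqrt\Theta\Big)x+\ran Y.$$
Now $\cos(\frac\pi2\sqrt z)=f(z)(1-z)$ with $f$ entire, so the first term belongs to $V_{2r}$. Hence $R^*x\in V_{6r}$.
\end{proof}

To complete the proof of the theorem, let $(\xi_s)_{s\geq0}$ be dense in $\H$, and let $r_s=6^{s+1}$. Put $W_0=I$ and $D_0=A-\tilde A$. Suppose $W_s$ and $D_s$ have been constructed, with $\rank D_s\leq2(N+1)N^{r_s}$. Let $G_s$ be spanned by $V_{2r_s}$, by $W_s^*\xi_s$, and by the $N$ coordinates of the vectors in $\ran D_s$. Then
$$\dim G_s\leq N^{2r_s}+1+N^{r_s+4}\leq N^{2r_s+1}.$$
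Let $R_{s+1}$ be given by Lemma \ref{lemswap} for $r=r_s$ and $G=G_s$, and put
$$W_{s+1}=W_sR_{s+1},\qquad D_{s+1}=R_{s+1}^*\tilde AR_{s+1}-\tilde A.$$
Then $\rank D_{s+1}\leq(N+1)\rank(R_{s+1}-I)\leq2(N+1)N^{r_{s+1}}$, so the construction continues. Moreover $\|D_{s+1}\|\leq\pi^2/r_s$.

We have $W_s^*AW_s=\tilde A+D_s+B_s$, where $B_0=0$ and
$$B_{s+1}=R_{s+1}^*(D_s+B_s)R_{s+1}.$$
By induction, $\ran B_s\subset V_{r_s}^N$. Indeed, this inclusion gives $\ran(D_s+B_s)\subset G_s^N$, and $R_{s+1}^*G_s\subset V_{r_{s+1}}$.

Define $M_k=W_sV_k$, for any $s$ with $r_s\geq k$. The choice of $s$ does not matter, because $R_{s+1}=I$ on $V_{r_s}$. These spaces increase, and
\begin{equation}\label{eqcapture}
W_sG_s=W_{s+1}R_{s+1}^*G_s\subset M_{r_{s+1}}.
\end{equation}
In particular $\xi_s\in M_{r_{s+1}}$, so $(M_k)$ is a filtration.

Let $s\geq1$ and $r_s<k\leq r_{s+1}$. Then
$$W_{s+1}^*E_kW_{s+1}=(I-\Lambda_{k-1})\big(\tilde A+D_{s+1}+R_{s+1}^*D_sR_{s+1}+R_{s+1}^*B_sR_{s+1}\big)\Lambda_k.$$
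The first term in the bracket contributes nothing. Neither does the last, whose range lies in $V_{r_s}^N\subset V_{k-1}^N$. So
$$\theta_k\leq\|D_{s+1}\|+\|D_s\|\leq7\pi^2/r_s.$$
Furthermore $W_{s+1}^*AM_k=(\tilde A+D_{s+1}+B_{s+1})V_k\subset G_{s+1}^N$. By \eqref{eqcapture}, the range of $E_k$ lies in $M_{r_{s+2}}^N$. We conclude that $\rho_k\leq r_{s+2}\theta_k\leq252\pi^2<2500$.
\end{proof}

\begin{remark}\label{remopen}
Theorems \ref{thmain} and \ref{thsharp} determine exactly the condition on $\rho$ which excludes non-periodic atoms. For the other thresholds we have the correct order, but not the constant. The threshold for non-periodic atoms in terms of $\theta$ lies between $1/(4\sqrt2)$ and $1/2$. The threshold for finite dimensionality of the cyclic atoms, in terms of $\theta$ or of $\rho$, lies between $1/20$ and $1/2$. In particular, we do not know whether $\rho<1/2$ already implies Theorem \ref{thmain}(ii).
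\end{remark}

\section{Examples}

In the two families below a filtration is available from the outset, while a finite dimensional invariant subspace is not assumed.

\subsection{Compositions with endomorphisms}
Each unitary $u\in\O_N$ defines an endomorphism of $\O_N$, which multiplies the generators on the left by $u$. We compose it with a representation of the kind considered in \cite[Theorem 3.2]{DHJ15}.

\begin{corollary}
Let $(T_i)_{i\in\bz_N}$ be a representation with a finite dimensional cyclic $T_i^*$-invariant subspace $M$. Let $u$ be a unitary, and let $d_k$ be its distance in norm to $\Span\{T_wT_{w'}^*:|w|=|w'|=k\}$. If $\limsup kd_k<1/20$, then the representation $S_i=uT_i$ has no non-periodic atoms, and its cyclic atoms span a finite dimensional space.
\end{corollary}

\begin{proof}
Take $M_k=\Span\{T_wM:|w|=k\}$. If $u_k$ is in the span above, then $u_k^*$ preserves $M_k$, so $T_i^*u_k^*M_k\subset M_{k-1}$. Since $S_i^*=T_i^*u^*$, we get $\theta_k\leq d_k$, and Theorem \ref{thmain} applies.
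\end{proof}

\subsection{Wavelet representations}
Let $(m_i)_{i\in\bz_N}$ be a QMF system on $[0,1)$. This means that the operators
$$S_if(x)=m_i(x)f(Nx\bmod1)$$
form a representation of $\O_N$ on $L^2[0,1)$; see \cite{BrJo97}. For trigonometric polynomials, \cite[Theorem 5.3]{DHJ15} reduces the existence of atoms to an eigenvalue equation. The same reduction holds under the Dini--Lipschitz condition.

\begin{corollary}
Suppose that each $m_i$ has modulus of continuity $o(1/\log(1/\delta))$ as $\delta\to0$. Then all the atoms are periodic. An atom exists if and only if $S_wv=\lambda v$ for some non-empty word $w$, some $v\neq0$ and some scalar $\lambda$.
\end{corollary}

\begin{proof}
Let $M_k$ consist of the functions which are constant on the intervals $[jN^{-k},(j+1)N^{-k})$. Choose $g_i\in M_k$ with $\|m_i-g_i\|_\infty=o(1/k)$. We have
$$S_i^*f(x)=\frac1N\sum_{j\in\bz_N}\overline{m_i}\Big(\frac{x+j}N\Big)f\Big(\frac{x+j}N\Big).$$
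If $m_i$ is replaced by $g_i$, this operator maps $M_k$ into $M_{k-1}$, and it changes in norm by at most $\|m_i-g_i\|_\infty$. So $\theta=0$, and by Theorem \ref{thmain} all the atoms are periodic.

If there is an atom, then Proposition \ref{prfacts}(i) gives a cyclic atom $\underline w$. It is finite dimensional, so $S_w$ has an eigenvector in it. Conversely, an eigenvector of the isometry $S_w$ lies in the range of every power of $S_w$, that is, in $P(\underline w)\H$.
\end{proof}

\end{document}
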